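# On Resizing Rules in Univalent Foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voevodsky's resizing rules place a large proposition, or the type of all propositions, in the first universe itself, whereas the resizing axioms only supply an equivalent copy. Whether the rules are consistent with univalence has been asked since 2011. Our first main result is that all of them are consistent with a cumulative hierarchy of univalent universes, provided that the β- and η-rules for functions are stated as identifications. Every other computation rule remains judgemental. The model rests on the fact that equivalent Kan fibrations of bounded size become isomorphic after multiplication with one fixed contractible complex. Secondly, we give a model of all the rules in which functions and pairs compute judgementally on sets. Thirdly, with no change to any computation rule, we show that a first universe of sets can contain its own type of propositions and be closed under arbitrary products of propositions. Finally, a cardinality argument shows that no simplicial model has all of these features at once. The consistency of the unrestricted combination is not settled here.

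## 1. Introduction

We study the consistency of Voevodsky's resizing rules [Voe11a]. A resizing *axiom* says that a given type is equivalent to one in a lower universe. The corresponding *rule* says that the type itself belongs to that universe. The axioms are known to have models. For the rules, de Jong and Escardó [dJE23, Section 1.1] record that nobody had produced either a model with univalence or a contradiction. We construct three such models, each making one concession.

Our first main result (Theorem 4.5) is a model of all the resizing rules, at all universes, together with univalence. The concession concerns functions only: their β- and η-rules hold as identifications. Dependent sums, identity types, binary sums and natural numbers compute as usual. The universes are cumulative, and the first one already contains all homotopy types below an inaccessible cardinal.

Secondly, the concession can be moved away from set-level mathematics (Theorem 5.2). We give another model of all the rules in which a function type computes judgementally whenever its domain or its codomain is a set. Dependent sums compute judgementally under a similar condition.

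Thirdly, we keep every computation rule and restrict the resizing rules instead (Theorem 6.3). The type of propositions of the first universe can belong to that universe, and so can every product of such propositions, however large its domain. In this model the first universe consists of sets.

| Model | Resizing rules | Computation for $\Sigma$ | Computation for $\Pi$ |
|---|---|---|---|
| Theorem 4.5 | all | judgemental | propositional |
| Theorem 5.2 | all | judgemental if the base is a set or the fibres are propositions | judgemental if the base or the fibres are sets |
| Theorem 6.3 | for a first universe of sets | judgemental | judgemental |

Finally, we prove that in simplicial sets some concession is unavoidable (Theorem 7.1). In particular, the β-rule for functions cannot be restored in the first result by any choice of universe. We do not decide whether all the resizing rules are consistent with all the judgemental computation rules. Our results show that a positive answer would need a different kind of model.

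Our metatheory is ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\dots<\lambda$.

### 1.1. Reasons for studying resizing rules

Voevodsky introduced the rules in order to construct propositional truncations and set quotients that stay in their universe and compute, without higher inductive types. The UniMath library follows this design. The axioms do not serve the same purpose, because the maps to and from a small copy do not cancel judgementally.

The semantic difficulty is that a type can be small up to homotopy and very large as a simplicial set. A based path space in a universe is contractible, yet it has at least as many points as a whole component of that universe. We remove this discrepancy by representing types so that *equivalent types are isomorphic*. One can do this by making every type as thin as possible, or by making every type equally thick. The two choices are preserved by different type formers, and they give our second and first models respectively.

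### 1.2. Related work

The resizing axioms hold in the simplicial model [KL21] and in every Grothendieck $\infty$-topos [Shu19], and they fail in cubical assemblies [Uem19]. De Jong and Escardó [dJE23] characterize them by the existence of small complete posets. Voevodsky began a manuscript on the semantics of resizing, which was left unfinished [Voe11b]. Recent work continues to use the axioms in place of the rules [Tos26]. We know of no earlier model of the rules with univalence.

Type theories with propositional computation rules are studied in [BB21, Boc20]. Interpreting types as cardinals, so that isomorphic sets are equal, is the idea of Bauer and Winterhalter's cardinal model [Win20], which is not univalent. Section 6 places this idea inside the simplicial model, and is also close to the semantics of strict propositions [GCST19].

Minimal fibrations are classical [GJ99], and are used in [KL21] to show that the universe is fibrant. Our padding theorem is an elementary simplicial analogue of the fact that homotopy equivalent Hilbert manifolds are homeomorphic [Hen70]. The argument of Section 7 is in the spirit of Reynolds' theorem that polymorphism is not set-theoretic [Rey84].

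### 1.3. Organization

*Section 2*: The type theory, the rules and simplicial preliminaries. *Section 3*: A general construction of models. *Section 4*: Padding and the first model. *Section 5*: Minimal fibrations and the second model. *Section 6*: A first universe of sets. *Section 7*: The obstruction in simplicial sets. *Section 8*: Conclusion and future work.

## 2. Foundations and Resizing Rules

By the *standard theory* we mean intensional Martin-Löf type theory with $\Pi$, $\Sigma$, identity types, $+$, $\mathsf 0$, $\mathsf 1$, $\mathbb N$ and propositional truncations. It has cumulative universes $\mathcal U_0:\mathcal U_1:\cdots$ à la Russell, each closed under these formers.

Products and dependent sums have judgemental β- and η-rules. Based path induction and the eliminators of $+$, $\mathsf 1$ and $\mathbb N$ have their usual judgemental computation rules. As in [dJE23], truncation has none. Function extensionality and univalence are axioms, stated as the contractibility of
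$$\textstyle\sum_{g}\prod_{x}f(x)=g(x)\qquad\text{and}\qquad\sum_{B:\mathcal U_n}A\simeq B .$$
The theory of [dJE23] is interpreted in this one by reading $\sqcup$ as maximum. We write $\Omega_{\mathcal U}$ for $\sum_{P:\mathcal U}\operatorname{is-prop}(P)$.

As is customary, a *model* is a contextual category with operations for the rules that are stable under substitution and satisfy the judgemental equations. Universes à la Russell are modelled by identifying the terms of $\mathcal U_n$ with a subset of the types.

### 2.1. The Rules

**Definition 2.1** (Resizing rules). The *resizing rules* are the following, in an arbitrary context and for every $n$.

- **(R1)** From $p:\operatorname{is-prop}(A)$ infer $A:\mathcal U_0$.
- **(R2)** $\Omega_{\mathcal U_n}:\mathcal U_0$.
- **(R3)** From $A:\mathcal U_n$ and $e:A\simeq B$ infer $B:\mathcal U_n$.
- **(R4)** From $A:\mathcal U_n$, a surjection $A\to B$ and a proof that $B$ is a set, infer $B:\mathcal U_n$.

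The first two are Voevodsky's propositional resizing rules. They are the rule forms of Propositional-Resizing and $\Omega$-Resizing in [dJE23]. Rule (R3) turns every smallness axiom into a rule, and (R4) is a rule form of set replacement.

**Definition 2.2** (Propositional products and sums). Products are *propositional* if their judgemental β- and η-rules are replaced by specified identifications
$$(\lambda x.b)(a)=b[a/x]\qquad\text{and}\qquad(\lambda x.f(x))=f .$$
Dependent sums are *propositional* if their β- and η-rules are replaced by an identification $\operatorname{pr}_1(a,b)=a$, an identification of $\operatorname{pr}_2(a,b)$ with $b$ over it, and an identification $(\operatorname{pr}_1z,\operatorname{pr}_2z)=z$. All formation, introduction, elimination and congruence rules are kept.

### 2.2. Simplicial Preliminaries

Fibration means Kan fibration. An *equivalence over* $\Gamma$ is a map of fibrations over $\Gamma$ that is a weak equivalence on fibres. It has a fibrewise homotopy inverse.

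**Definition 2.3** (Sizes of fibrations). A fibration is

1. *$\kappa$-small* if every simplex of the base has fewer than $\kappa$ preimages;
2. *$\lambda$-bounded* if every simplex of the base has at most $\lambda$ preimages;
3. *essentially $\kappa$-small* if, for every fibre, the set of components and all homotopy groups have cardinality less than $\kappa$.

For inaccessible $\kappa$, essentially $\kappa$-small fibrations are closed under binary sums, dependent sums, dependent products and path objects.

**Theorem 2.4** ([KL21, Sections 2 and 3]). *There is a univalent fibration $\tilde V\to V$ with $V$ a Kan complex, such that maps $\Gamma\to V$ correspond to isomorphism classes of $\lambda$-small fibrations over $\Gamma$ equipped with a well-order on the preimage of each simplex. The $\kappa_n$-small fibrations are classified by a Kan subcomplex $V_n$, over which the fibration is again univalent.*

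Counting these isomorphism classes shows that $V$ has $\lambda$ simplices and $V_n$ has $\kappa_n$.

A fibration is *minimal* if any two simplices that are fibrewise homotopic relative to their boundary are equal.

**Theorem 2.5** ([GJ99, Section I.10]).

1. *Every fibration has a minimal subfibration that is a fibrewise deformation retract.*
2. *An equivalence between minimal fibrations is an isomorphism.*
3. *Pullbacks of a minimal fibration are minimal, and its pullbacks along homotopic maps are isomorphic.*
4. *A fibration is minimal if and only if its pullback to each simplex $\Delta^m$ has the form $\Delta^m\times F$ with $F$ a minimal Kan complex.*

In a minimal Kan complex, the $m$-simplices with a given boundary are no more numerous than the elements of a homotopy group, or than the components if $m=0$. So a minimal, essentially $\lambda$-small fibration is $\lambda$-small.

Any fibration $\mathrm{El}\to\mathbf U$ determines a contextual category [KL21, Sections 1.3 and 1.4]. Its types in context $\Gamma$ are the maps $A:\Gamma\to\mathbf U$, its terms are the sections of $A^*\mathrm{El}$, and substitution is composition. The premises of a rule are represented by a simplicial set, the *generic context* of the rule. Interpreting the rule there and pulling back gives an operation that is stable under substitution.

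We write $G$ for the generic context of pairs $A:\Gamma\to\mathbf U$ and $B:A^*\mathrm{El}\to\mathbf U$. It carries a *generic sum* and a *generic product*, given by the usual constructions on fibrations.

## 3. Models from Forms of the Universe

We first isolate what the resizing rules require. If each $\mathcal U_n$ is a union of components of one large universe, then membership in $\mathcal U_n$ depends only on homotopy type, and the rules follow. The work lies in making such a union of components into a type.

**Definition 3.1** (Form of the universe). A *form of the universe* is a fibration $\mathrm{El}\to\mathbf U$ over a Kan complex, with a weak equivalence $\mathbf U\to V$ along which $\tilde V$ pulls back to a fibration equivalent to $\mathrm{El}$. We write $\mathbf U_n\subseteq\mathbf U$ for the union of the components over which $\mathrm{El}$ is essentially $\kappa_n$-small.

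**Lemma 3.2.** *For any form of the universe:*

1. *$\mathrm{El}$ is univalent, and so is its restriction to each $\mathbf U_n$;*
2. *every essentially $\lambda$-small fibration over any $\Gamma$ is equivalent to $A^*\mathrm{El}$ for some $A:\Gamma\to\mathbf U$;*
3. *$\mathbf U_n$ is essentially $\kappa_{n+1}$-small.*

*Proof.* (1) Univalence is invariant under equivalence and passes to unions of components.

(2) A minimal subfibration of the given fibration is $\lambda$-small, hence a pullback of $\tilde V$. Compose its classifying map with a homotopy inverse of $\mathbf U\to V$, and use that pullbacks of a fibration along homotopic maps are equivalent.

(3) By univalence, the components of $\mathbf U_n$ correspond to homotopy types of complexes with fewer than $\kappa_n$ simplices. There are at most $\kappa_n$ of these. The loop spaces of $\mathbf U_n$ are the spaces of self-equivalences of such complexes, which are essentially $\kappa_n$-small. ∎

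**Definition 3.3** (Represented fibration, admissible form). A fibration over $\Gamma$ is *represented* if it is *isomorphic* over $\Gamma$ to some $A^*\mathrm{El}$. A form of the universe is *admissible* if the following are represented:

1. each complex $\mathbf U_n$;
2. the empty complex, some contractible complex $I$, and $\mathbb N\times I$;
3. the binary sum of any two represented fibrations over the same base.

**Theorem 3.4.** *An admissible form of the universe gives a model of the standard theory with propositional products and sums, together with (R1)–(R4). The type $\mathsf 0$ has no closed term in this model.*

*Moreover, the judgemental β- and η-rules for sums hold for every instance whose classifying map lands in components of $G$ over which the generic sum is represented. The same holds for products.*

*Proof.* We use the contextual category of $\mathrm{El}\to\mathbf U$ and make every choice in the relevant generic context.

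*Identity types.* The fibrewise path object of $\mathrm{El}$ is an essentially $\lambda$-small fibration over $\mathrm{El}\times_{\mathbf U}\mathrm{El}$. By Lemma 3.2 it has an equivalence to a pullback of $\mathrm{El}$. We take this pullback as the identity type, and the images of constant paths as $\operatorname{refl}$.

For a term $a:A$ in context $\Gamma$, the extended context $(\Gamma,\,y:A,\,q:a=y)$ is a fibration over $\Gamma$ with contractible fibres. Its section $(a,\operatorname{refl})$ is therefore a monomorphism and a weak equivalence. Lifting this section against the motive gives based path induction, with its judgemental computation rule. Fibrewise homotopies now give terms of identity types.

*Sums and products.* Let $X\to G$ be the generic sum or the generic product. It is essentially $\lambda$-small. Choose a code $c:G\to\mathbf U$, an equivalence $e:X\to c^*\mathrm{El}$, a fibrewise homotopy inverse $e'$, and the two homotopies.

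The type former is interpreted by $c$. Pairing or abstraction is the usual operation on $X$ followed by $e$. Projection or application is $e'$ followed by the usual operation. The homotopies give the identifications of Definition 2.2.

These choices can be made separately over each component of $G$. Where $X$ is represented we choose $e$ to be an isomorphism and $e'$ its inverse. The judgemental rules then hold there, because they hold for $X$.

*The remaining formers.* Binary sums and the empty type are represented, so they have their usual interpretation. The unit type is $I$ with a chosen vertex $*$. Its eliminator is obtained by lifting against the trivial cofibration $\Gamma\to\Gamma\times I$.

The natural numbers are $\mathbb N\times I$, with zero $(0,*)$ and successor $(m,i)\mapsto(m+1,i)$. To define the eliminator, extend the base case from $\Gamma\times\{(0,*)\}$ to $\Gamma\times\{0\}\times I$ by lifting. Then define it on each later summand by the inductive step. Both computation rules hold strictly.

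The truncation of $A$ is a code for a fibration equivalent to the image of $A^*\mathrm{El}\to\Gamma$. A proposition that receives a map from $A$ has contractible fibres over this image, and so has a section there.

*Universes.* Fix an isomorphism of $\mathbf U_n$ with a fibre of $\mathrm{El}$, and interpret $\mathcal U_n$ by the corresponding vertex. Terms of $\mathcal U_n$ in context $\Gamma$ are then the maps $\Gamma\to\mathbf U_n$, which form a subset of the types. Since $\mathbf U_n$ is a union of components,
$$A:\mathcal U_n\quad\text{if and only if}\quad A^*\mathrm{El}\text{ is essentially }\kappa_n\text{-small.}\tag{$*$}$$
Cumulativity and closure under the type formers follow from $(*)$. Lemma 3.2(3) gives $\mathcal U_n:\mathcal U_{n+1}$.

*The axioms.* Each former is equivalent to the usual construction on its arguments, compatibly with application and the projections. So the types expressing contractibility, being a proposition, being a set, being an equivalence and being a surjection have their usual homotopical meaning.

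In particular, the fibres of $\sum_g\prod_x f(x)=g(x)$ are equivalent to based path spaces in spaces of sections. By Lemma 3.2(1), those of $\sum_{B:\mathcal U_n}A\simeq B$ are equivalent to based path spaces in $\mathbf U_n$. Both are contractible.

*The resizing rules.* We apply $(*)$ in each case.

- The fibres of a proposition are empty or contractible, which gives (R1).
- By univalence, $\Omega_{\mathcal U_n}$ is equivalent to a two-element set, which gives (R2).
- Essential smallness is invariant under equivalence, which gives (R3).
- A set that receives a surjection from $A$ has, in each fibre, no more components than $A$ has. This gives (R4).

Finally, a closed term of $\mathsf 0$ would be a vertex of the empty complex. ∎

## 4. Resizing Rules with Propositional Products

We now construct an admissible form in which *every* dependent sum is represented. The idea is to give each lifting problem the same large number of solutions.

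### 4.1. Padding

**Definition 4.1** ($\lambda$-fold trivial fibration). A map of simplicial sets is a *$\lambda$-fold trivial fibration* if every lifting problem against a boundary inclusion $\partial\Delta^m\to\Delta^m$, for $m\ge0$, has exactly $\lambda$ solutions.

Let $K$ be the simplicial set whose $m$-simplices are the functions from the set of all simplices of $\Delta^m$ to $\lambda$. A map $X\to K$ is then an arbitrary labelling of the simplices of $X$ by elements of $\lambda$.

We have $\lambda^{\aleph_0}=\lambda$, and $\Delta^m$ has a countable infinity of simplices outside its boundary. So $K$ has $\lambda$ simplices and $K\to1$ is a $\lambda$-fold trivial fibration. In particular, $K$ is a contractible Kan complex.

**Lemma 4.2.** *Any two $\lambda$-fold trivial fibrations $X\to Y$ and $X'\to Y$ are isomorphic over $Y$.*

*Proof.* We construct compatible isomorphisms $\operatorname{sk}_mX\to\operatorname{sk}_mX'$ over $Y$, starting from the empty skeleta. Suppose that the one for $m-1$ is given. A lifting problem of dimension $m$ consists of a map $\partial\Delta^m\to\operatorname{sk}_{m-1}X$ and a compatible simplex of $Y$. So the given isomorphism matches the problems for $X$ with those for $X'$.

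A degenerate simplex is a degeneracy of one of its faces, so each problem has only finitely many degenerate solutions. It therefore has exactly $\lambda$ nondegenerate solutions on either side, and we choose a bijection between them.

Every nondegenerate $m$-simplex solves exactly one problem. The $m$-skeleton is obtained by attaching these simplices along their boundaries. Hence the chosen bijections extend the isomorphism to the $m$-skeleta. ∎

**Theorem 4.3** (Padding). *If $X$ and $X'$ are equivalent $\lambda$-bounded fibrations over $Y$, then $X\times K$ and $X'\times K$ are isomorphic over $Y$.*

*Proof.* Let $f:X\to X'$ be an equivalence over $Y$. Form the fibrewise mapping path space $Z=X\times_{X'}P_YX'$. The projection $Z\to X$ is a trivial fibration. The projection $Z\to X'$ is a fibration, and it is trivial because $f$ is an equivalence.

A simplex of $P_YX'$ is determined by finitely many simplices of $X'$, which lie over degeneracies of its image in $Y$. So $Z$ is $\lambda$-bounded over $Y$. Each boundary lifting problem for $Z\to X$ thus has at least one and at most $\lambda$ solutions. It follows that $Z\times K\to X$ is a $\lambda$-fold trivial fibration.

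The projection $X\times K\to X$ is one too. By Lemma 4.2, $X\times K\cong Z\times K$ over $X$, and hence over $Y$. The same argument applies to $X'$. ∎

### 4.2. The Padded Universe

We pad both the base and the fibres of the universe, by setting
$$\mathbf U=V\times K,\qquad \mathrm{El}=(\tilde V\times K)\times K .$$
The map $\mathrm{El}\to\mathbf U$ forgets the last factor and applies $\tilde V\to V$. This is a form of the universe, since $K$ is contractible.

**Lemma 4.4.** *A fibration over $\Gamma$ is represented in the padded universe if and only if it is isomorphic to $X\times K$ for some $\lambda$-bounded, essentially $\lambda$-small fibration $X\to\Gamma$.*

*Proof.* Every pullback of $\mathrm{El}$ has the form $f^*\tilde V\times K$, which proves one direction.

Conversely, such an $X$ is equivalent to $f^*\tilde V$ for some $f:\Gamma\to V$, by Lemma 3.2(2) applied to $V$ itself. Both fibrations are $\lambda$-bounded, so Theorem 4.3 gives $X\times K\cong f^*\tilde V\times K$. The latter is the pullback of $\mathrm{El}$ along $(f,k)$, for any vertex $k$ of $K$. ∎

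**Theorem 4.5.** *The standard theory with propositional products, and with all its other computation rules judgemental, is consistent with the resizing rules (R1)–(R4).*

*Proof.* We check admissibility using Lemma 4.4. The complex $\mathbf U_n$ is $V'\times K$, where $V'$ is a union of components of $V$. Now $V'$ has at most $\lambda$ simplices, and it is essentially $\lambda$-small by Lemma 3.2(3). So $\mathbf U_n$ is represented.

The complexes $\emptyset$, $I=K$ and $\mathbb N\times K$ are represented. So are binary sums, because $(X\times K)+(X'\times K)\cong(X+X')\times K$.

It remains to show that the generic sum is represented over all of $G$. It is a composite $B\to A\to G$ of two pullbacks of $\mathrm{El}$. Write $B\cong B_0\times K$ over $A$, as in Lemma 4.4. Both $B_0\to A$ and $A\to G$ are $\lambda$-bounded and essentially $\lambda$-small, and hence so is their composite. Thus $B\to G$ is represented, and Theorem 3.4 applies. ∎

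**Remark 4.6.** The complex $\mathbf U_0$ now contains codes for contractible types built from every universe, and the fibre over each such code is as large as $\mathbf U_0$ itself. The generic product fails to be represented for reasons of cardinality: there are $2^\lambda$ maps $K\to K$.

## 5. Resizing Rules with Judgemental Computation for Sets

For the second model, let $\mathbf U\subseteq V$ be a minimal deformation retract. Let $\mathrm{El}$ be a minimal subfibration of the restriction of $\tilde V$ to $\mathbf U$, as in Theorem 2.5(1). This is a form of the universe.

By Lemma 3.2(2) and Theorem 2.5, a fibration is represented precisely when it is minimal and essentially $\lambda$-small. We therefore need to know when sums and products preserve minimality.

**Lemma 5.1.** *Let $B\to A$ and $A\to\Gamma$ be minimal fibrations.*

1. *Their dependent sum is minimal if the fibres of $A$ are sets or the fibres of $B$ are propositions.*
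2. *Their dependent product is minimal if the fibres of $A$ are sets or the fibres of $B$ are sets.*

*Proof.* Both constructions commute with pullback. By Theorem 2.5(4) we may therefore take $\Gamma=\Delta^m$ and $A=\Delta^m\times F$, with $F$ minimal.

The identity of $A$ is homotopic to the map that collapses $\Delta^m$ to a vertex. So Theorem 2.5(3) gives $B\cong\Delta^m\times E$ for a minimal fibration $E\to F$. The dependent sum is then $\Delta^m\times E$. The dependent product is $\Delta^m\times S$, where $S$ is the complex of sections of $E\to F$. We must show that $E$ or $S$, respectively, is a minimal Kan complex.

A minimal complex that is equivalent to a set is discrete, by Theorem 2.5(2). There are three cases.

- If $F$ is a set, then $E$ is a coproduct of minimal complexes and $S$ is a product of them. Both are minimal.
- If the fibres of $E\to F$ are propositions, then $E$ is a union of components of $F$, and so is minimal.
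- If the fibres of $E\to F$ are sets, then $E\to F$ is a covering. A section over $\Delta^k\times F$ is determined by its restriction to one vertex of $\Delta^k$. So $S$ is discrete. ∎

**Theorem 5.2.** *The standard theory with propositional products and sums is consistent with (R1)–(R4) together with the following rules.*

1. *The judgemental β- and η-rules for $\sum_{x:A}B$, given a proof that $A$ is a set or a proof that $B$ is a family of propositions.*
2. *The judgemental β- and η-rules for $\prod_{x:A}B$, given a proof that $A$ is a set or a proof that $B$ is a family of sets.*

*Proof.* Unions of components of a minimal complex are minimal, so each $\mathbf U_n$ is represented. Discrete complexes are minimal, and so are binary sums of minimal fibrations. The form is therefore admissible, with $I$ a point.

Each side condition is invariant under equivalence, and so determines a union of components of $G$. A proof of the condition ensures that the classifying map of $(A,B)$ lands in that union. There the generic sum or product is represented, by Lemma 5.1. Now apply Theorem 3.4. ∎

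**Example 5.3** (Voevodsky's truncation). In this model, the type
$$\textstyle\prod_{P:\Omega_{\mathcal U_0}}(X\to P)\to P$$
lies in $\mathcal U_0$ for every $X$. By (R1), it eliminates into the propositions of every universe. The products involved have propositions as fibres, and so does the sum defining $\Omega_{\mathcal U_0}$. Hence the eliminator computes judgementally, which is the behaviour the rules were introduced to provide.

## 6. Resizing Rules for a Universe of Sets

In this section the standard theory is left unchanged.

**Definition 6.1** (Rules for the first universe). We consider the following special cases of (R2) and (R1).

- **(S1)** $\Omega_{\mathcal U_0}:\mathcal U_0$.
- **(S2)** If $A$ is any type and $x:A\vdash P:\mathcal U_0$ is a family of propositions, then $\prod_{x:A}P:\mathcal U_0$.

A *covering* is a map with unique lifts against trivial cofibrations. We call it *small* if it is $\kappa_0$-small.

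**Lemma 6.2.** *Small coverings are closed under binary sums, dependent sums, dependent products and path objects, and the path object of a covering is its diagonal. The dependent product of a monic fibration along any fibration is a monic fibration, and hence a small covering.*

*Proof.* Closure under the two kinds of sum is immediate. Pullback along a fibration preserves trivial cofibrations, so its right adjoint preserves fibrations and coverings. As a right adjoint, it also preserves monomorphisms. The size bound for products holds because $\kappa_0$ is inaccessible. By uniqueness of lifts, every fibrewise path in a covering is constant. ∎

**Theorem 6.3.** *The standard theory is consistent with (S1) and (S2).*

*Proof.* We use the fibration $\tilde V\to V$ itself. Call a small covering with well-orders *tidy* if:

- the preimage of each vertex has the order type of a cardinal;
- for each simplex, the bijection from its preimage to the preimage of its first vertex preserves the order.

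Tidy coverings are stable under pullback, so they are classified by a subcomplex $C\subseteq V_0$. Up to isomorphism, a tidy covering of $\Delta^m$ is a string of $m$ composable bijections between cardinals below $\kappa_0$. Thus $C$ is the nerve of the groupoid of these cardinals and bijections. It is a Kan complex with $\kappa_0$ simplices. The covering over it is univalent, because its paths are exactly the bijections between fibres.

Interpret $\mathcal U_0$ by $C$, and $\mathcal U_n$ by $V_n$ for $n\ge1$. Each of these is isomorphic to a fibre over a vertex of the next.

Each type former is interpreted as in [KL21], by choosing a code for the usual construction in its generic context. For truncation that construction is the image. Any choice of codes validates the judgemental rules, and by Theorem 2.4 a code is just a choice of well-orders.

We choose them as follows. The simplices of the generic context over which the construction is a small covering form a subcomplex. Over that subcomplex we make it tidy, by first ordering the preimages of the vertices. Elsewhere we choose arbitrarily. With this convention,
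$$\text{a type built by a former lies in }\mathcal U_0\text{ whenever it is a small covering.}\tag{$**$}$$
Lemma 6.2 and $(**)$ show that $\mathcal U_0$ is closed under all the formers. The higher universes are closed under them by cardinality. So we have a model of the standard theory.

For (S2), the identity type of the covering $P$ is its diagonal. A proof that $P$ is a proposition is a section of this diagonal, and so makes $P$ monic. The product of $P$ along $A$ is then a small covering by Lemma 6.2, and $(**)$ applies.

For (S1), Lemma 6.2 shows that $\operatorname{is-prop}$ is a monic fibration over $C$. It is the subcomplex over which the universal covering is monic, namely the nerve of the full subgroupoid on the cardinals $0$ and $1$. Neither cardinal has a nontrivial automorphism. So $\Omega_{\mathcal U_0}$ is the discrete complex with two points, and $(**)$ applies again. ∎

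Rule (S1) is the rule form of the axiom that [dJE23] shows to be equivalent to the existence of a positive small complete poset in $\mathcal U_0$. In this model, the sup-lattice $\Omega_{\mathcal U_0}$ is such a poset whose carrier belongs to $\mathcal U_0$ itself.

## 7. An Obstruction in Simplicial Sets

By a *simplicial model* we mean a model on the contextual category of some fibration $\mathrm{El}\to\mathbf U$ in which identity types are path objects. We assume nothing about how products, sums or universes are chosen. All three models above are of this kind.

**Theorem 7.1.** *In a simplicial model of the standard theory, let $\mathcal U$ be a universe containing a closed type that is not a set. Then the type*
$$T=\textstyle\sum_{P:\Omega_{\mathcal U}}\operatorname{pr}_1(P)$$
*does not belong to $\mathcal U$.*

*Proof.* Write $|X|$ for the number of closed terms of a closed type $X$, which is its number of vertices.

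Let $X:\mathcal U$ be a closed type with a closed proof $p$ that it is a proposition. The assignment $x\mapsto((X,p),x)$ sends closed terms of $X$ to closed terms of $T$. It is injective, by the judgemental β-rule for sums. Hence
$$|X|\le|T| .\tag{$\dagger$}$$

We first show that $|T|\ge2$. Passing to an iterated loop space of the given type, we obtain a closed $B:\mathcal U$ with a point $b$ and a loop $\ell$ that is not homotopic to $\operatorname{refl}$. The type $\sum_{x:B}b=x$ is a proposition in $\mathcal U$. Its closed terms $(b,\operatorname{refl})$ and $(b,\ell)$ are distinct, because their second projections are. Now apply $(\dagger)$.

By univalence, $T$ is provably contractible, so it is a contractible Kan complex. Every function from the vertices of $T$ to themselves therefore extends to a simplicial map $T\to T$, that is, to a term $x:T\vdash t:T$. By the judgemental β-rule for products, $t$ can be recovered from the closed term $\lambda x.t$. Thus
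$$|T\to T|\ge|T|^{|T|}>|T| .$$
If $T$ belonged to $\mathcal U$, then $T\to T$ would be a proposition in $\mathcal U$ by function extensionality. This contradicts $(\dagger)$. ∎

**Corollary 7.2.** *Consider a simplicial model of the standard theory with no closed term of $\mathsf 0$. It validates neither (R1) nor the instance of (R2) for $\mathcal U_1$. If it validates (S1), then every closed type in $\mathcal U_0$ is a set.*

*Proof.* By univalence, the type $\mathcal U_0:\mathcal U_1$ is not a set. For $\mathcal U=\mathcal U_1$, rule (R1) puts the contractible type $T$ in $\mathcal U$. Rule (R2) does so too, by closure under sums. Likewise, (S1) puts $T$ in $\mathcal U$ when $\mathcal U=\mathcal U_0$. Now apply Theorem 7.1. ∎

The proof of Theorem 7.1 uses the β-rule for sums on a based path space, and the β-rule for products to count functions. Theorem 4.5 gives up the second use. Theorem 5.2 gives up the first. Theorem 6.3 keeps both, and excludes the loop from the universe being resized.

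## 8. Conclusion

Firstly, we have shown that all of Voevodsky's resizing rules are consistent with univalence once the computation rules for functions are propositional. Secondly, the rules are also consistent with judgemental computation for functions and pairs on sets, which suffices for his construction of truncations. Thirdly, the unmodified theory is consistent with the rule that a first universe of sets contains its own type of propositions. Finally, no simplicial model combines the full rules with all judgemental computation rules.

Our methods do not decide the consistency of that combination. In future work, it would be interesting to know whether the rules are conservative over the axioms in the theories of Sections 4 and 5. Another question is whether the padding theorem has an analogue in every Grothendieck $\infty$-topos. Our proofs use the axiom of choice throughout, and we do not know of a constructive version.

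## References

- **[BB21]** B. van den Berg and M. den Besten. *Quadratic type checking for objective type theory.* arXiv:2102.00905, 2021.
- **[Boc20]** R. Bocquet. *Coherence of strict equalities in dependent type theories.* arXiv:2010.14166, 2020.
- **[dJE23]** T. de Jong and M. H. Escardó. On small types in univalent foundations. *Logical Methods in Computer Science* 19(2:8), 2023.
- **[GCST19]** G. Gilbert, J. Cockx, M. Sozeau and N. Tabareau. Definitional proof-irrelevance without K. *Proceedings of the ACM on Programming Languages* 3(POPL), 2019.
- **[GJ99]** P. G. Goerss and J. F. Jardine. *Simplicial Homotopy Theory.* Birkhäuser, 1999.
- **[Hen70]** D. W. Henderson. Infinite-dimensional manifolds are open subsets of Hilbert space. *Topology* 9, 1970.
- **[KL21]** K. Kapulkin and P. LeF. Lumsdaine. The simplicial model of Univalent Foundations (after Voevodsky). *Journal of the European Mathematical Society* 23(6), 2021.
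- **[Rey84]** J. C. Reynolds. Polymorphism is not set-theoretic. In *Semantics of Data Types*, LNCS 173, 1984.
- **[Shu19]** M. Shulman. *All $(\infty,1)$-toposes have strict univalent universes.* arXiv:1904.07004, 2019.
- **[Tos26]** A. Tosun. *Constructive and Predicative Locale Theory in Univalent Foundations.* arXiv:2603.01308, 2026.
- **[Uem19]** T. Uemura. Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing. In *TYPES 2018*, LIPIcs 130, 2019.
- **[Voe11a]** V. Voevodsky. *Resizing rules – their use and semantic justification.* Talk at TYPES, Bergen, 2011.
- **[Voe11b]** V. Voevodsky. *Univalent models of type systems and resizing axioms.* Unfinished manuscript, begun 2011.
- **[Win20]** T. Winterhalter. *Formalisation and Meta-Theory of Type Theory.* PhD thesis, Université de Nantes, 2020.
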